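\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hq}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\Amp}{\mathsf A}
\newcommand{\ii}{\mathsf i}
\newcommand{\eps}{\varepsilon}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm U}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\eg}{eg}

\title[Strong convergence to the master field]{Strong convergence and topological expansion for the master field on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

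\begin{abstract}
We prove that the Yang-Mills field on the plane with structure group $\SO(N)$, $\U(N)$ or $\Sp(N)$ converges to the master field strongly, that is, in operator norm, on all rectifiable loops.

We show that the expectation of a Wilson loop of length $\ell$ is an entire function of $1/N$ whose $k$-th coefficient is at most $(c\ell^2)^k/k!$, with the best possible $c$ in the unitary case. The exponential dependence on $\ell$ in L\'evy's estimates becomes polynomial, and the master field describes all loops of length $o(\sqrt N)$.

Finally, we show that it fails to describe certain loops of length $O(N)$.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{The master field}
The Yang-Mills field on the plane attaches to each rectifiable loop $l$ based at the origin a random element $H_l$ of a compact group $G$. When $G$ is $\SO(N)$, $\U(N)$ or $\Sp(N)$ and $N$ tends to infinity, it converges in non-commutative distribution to a family $(h_l)$ of unitary elements of a tracial probability space $(\mathcal A,\tau)$, called the master field. We write $\Phi(l)=\tau(h_l)$, and $\ell=\ell(l)$ for the length of $l$.

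This convergence is the main theorem of L\'evy's memoir \cite{Levy}, where it comes with the estimates
\begin{equation}\label{old}
|\E[\tr H_l]-\Phi(l)|\leq \frac1N\ell^2e^{\ell^2},\qquad \Var(\tr H_l)\leq \frac1N\ell^2e^{\ell^2}.
\end{equation}
Here $\tr$ is the normalised trace, and $1/N$ can be replaced by $1/N^2$ for $\U(N)$. These estimates are informative only up to lengths of order $\sqrt{\log N}$. Moreover, convergence in distribution does not rule out outlying eigenvalues. We address both points.

\subsection{Earlier work}
The master field was predicted by Singer \cite{Singer}. Its construction rests on Biane's work on the unitary Brownian motion \cite{Biane}, and was first carried out, for a smaller class of loops, by Anshelevich and Sengupta \cite{AS}. After \cite{Levy}, Dahlqvist \cite{Dah} obtained convergence to all orders in $1/N$ and Gaussian fluctuations for $\U(N)$. Park, Pfeffer, Sheffield and Yu \cite{PPSY} wrote Wilson loop expectations as signed sums over surfaces. The convergence has also been extended to closed orientable surfaces \cite{DN,DL,Dah26}.

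The work closest to ours is that of Collins, Dahlqvist and Kemp \cite{CDK}, which concerns $\U(N)$. They bound the first quantity in \eqref{old} by $t^2n^4/N^2$ when $l$ runs $n$ times around a domain of area $t$. They also prove the strong convergence of the unitary Brownian motion, which covers the loops of a fixed finite graph. The master field itself is continuous in norm \cite{CDG}, but passing to rectifiable loops requires a control of the matrices which is uniform in $N$. Dahlqvist suggested in the introduction of \cite{Dah} that strong convergence should hold for these loops. We know of no earlier proof of this, nor of a bound polynomial in $\ell$ valid for all loops.

\subsection{Wilson loops}
Our first result, Theorem \ref{wilson}, is that for all $N\geq1$,
\[\E[\tr H_l]=\Phi(l)+\sum_{k\geq1}\frac{a_k(l)}{N^k},\qquad\text{where}\quad |a_k(l)|\leq\frac1{k!}\Big(\frac{\ell^2}{8\pi}\Big)^k\ \text{ for }\U(N).\]
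The constant $8\pi$ is optimal. For the other two groups the same holds with $4\pi$. In place of \eqref{old} we obtain
\[|\E[\tr H_l]-\Phi(l)|\leq\begin{cases}\ell^4/(64\pi^2N^2)&\text{for }\U(N),\\ \ell^2/(2\pi N)&\text{for }\SO(N),\Sp(N),\end{cases}\qquad \Var(\tr H_l)\leq\frac{\ell^2}{2\pi\beta N^2},\]
with $\beta=1,2,4$ for $\SO(N),\U(N),\Sp(N)$. Short loops show that these orders of magnitude for the expectation cannot be improved, and that the variance bound is optimal for $\U(N)$.

\subsection{Strong convergence}
Our second result, Theorem \ref{strong}, is that for all three series of groups, all rectifiable loops $l_1,\ldots,l_r$ and all complex numbers $c_1,\ldots,c_r$,
\[\Big\|\sum_jc_jH_{l_j}\Big\|\xrightarrow[N\to\infty]{}\Big\|\sum_jc_jh_{l_j}\Big\|\quad\text{almost surely}.\]
The probability of exceeding the limit by a fixed amount is exponentially small in $N$, with explicit constants. Since loops can be concatenated and reversed, this covers every polynomial in holonomies and their adjoints.

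\subsection{Long loops}
How long may a loop be, in terms of $N$, before the master field ceases to describe it? By the estimates above, $\tr H_l-\Phi(l)$ tends to $0$ in $L^2$, uniformly, for lengths $o(\sqrt N)$. Our third result, Theorem \ref{long}, gives for every $N$ a loop of length at most $CN$ with $|\E[\tr H_l]-\Phi(l)|>\frac14$.

We do not close the gap between these two ranges. We conjecture that $|\E[\tr H_l]-\Phi(l)|\leq C\ell/N$, so that $o(N)$ is the exact range. For lengths between $\sqrt N$ and $N$, we prove only that $\tr H_l$ concentrates around its mean.

\subsection{Structure of the paper}
Part 1 concerns Gaussian matrices only. Section \ref{sec genus} gives a closed formula for each coefficient of their genus expansion, in terms of correlated semicircular families. For the GUE, a formula of this kind, built by iteration on the genus, is due to Parraud \cite{Parraud}, who used it to prove strong convergence; Jekel \cite{Jekel} gave a combinatorial proof. Our version treats all orders at once and includes non-orientable surfaces, and the total weight of its terms is easy to count. It is obtained by selecting a basis of the mod $2$ homology by means of random marks. This combines the reduction of maps to schemes \cite{CMS} with the device behind the forest formula of constructive field theory \cite{AR}. Section \ref{sec exp} deduces estimates for products of exponentials, including a moment bound of the form that Haagerup and Thorbj\o rnsen \cite{HT} proved for sums of Gaussian matrices.

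Part 2 concerns the Yang-Mills field. Section \ref{sec loops} approximates holonomies by products of exponentials, using a weighted version of L\'evy's maximal Amperean area. Section \ref{sec main} proves the first two results, and Section \ref{sec long} the third.

\part{Gaussian matrices}

\section{The coefficients of the genus expansion}\label{sec genus}

In this section, we recall Wick's formula for the three series of groups, and sum all its terms of a given order in $1/N$.

\subsection{Classical groups}
Let $\K$ be $\R$, $\C$ or $\Hq$, and let $\beta=\dim_\R\K$. Accordingly, let $G$ be $\SO(N)$, $\U(N)$ or $\Sp(N)$. We view quaternionic matrices as complex matrices of twice the size. Thus $G\subset\U(d)$, where $d=2N$ if $\K=\Hq$ and $d=N$ otherwise, and we put $\tr=\frac1d\Tr$. The Lie algebra $\g$ carries the scalar product
\[\langle X,Y\rangle=\frac{\beta N^2}{2}\tr(X^*Y),\]
which is the one used in \cite{Levy}. We set $z_N=\frac1N$ if $\K\in\{\R,\C\}$, and $z_N=-\frac1{2N}$ if $\K=\Hq$.

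Let $A$ be a finite alphabet and let $K=(K_a)_{a\in A}$ be independent standard Gaussian vectors of $\g$.

We call a family $(y_\alpha)$ in a tracial $W^*$-probability space \emph{skew semicircular} if $(\ii y_\alpha)$ is a centred semicircular family. The trace of a monomial in the $y_\alpha$ is then the sum, over the non-crossing pairings of its letters, of the product of the covariances $\tau(y_\alpha y_{\alpha'})$. Such a family exists for every real negative semi-definite covariance \cite{NS}. We denote by $x=(x_a)_{a\in A}$ the one with $\tau(x_ax_b)=-\delta_{ab}$.

\subsection{Diagrams}
A \emph{diagram} on a finite ordered set is a partition of this set into pairs, called chords, each of which is declared straight or twisted. Place the points in order around a disc and attach a ribbon for each chord, with a half-twist if the chord is twisted. If the diagram $D$ has $m$ chords and the resulting surface has $\mathsf f$ boundary components, the \emph{Euler genus} of $D$ is $\eg(D)=m+1-\mathsf f$. Its sign $\sgn(D)$ is $-1$ to the power of the number of straight chords. For $\K=\C$, a diagram is \emph{admissible} if all its chords are straight. For $\K\in\{\R,\Hq\}$, all diagrams are admissible.

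\begin{lemma}\label{wick}
For all $a_1,\ldots,a_n\in A$,
\begin{equation}\label{eq wick}
\E[\tr(K_{a_1}\cdots K_{a_n})]=\sum_D\sgn(D)\,z_N^{\eg(D)},
\end{equation}
where $D$ runs over the admissible diagrams on $\{1,\ldots,n\}$ whose chords join equal letters.
\end{lemma}

\begin{proof}
The covariance of the entries $(i,j)$ and $(k,l)$ of $K_a$ is $-\frac1N\delta_{il}\delta_{jk}$ if $\K=\C$, and $\frac1N(-\delta_{il}\delta_{jk}+\delta_{ik}\delta_{jl})$ if $\K=\R$. In these cases \eqref{eq wick} is Wick's formula, each boundary component carrying one free index.

The quaternionic case is the duality of \cite{MW}. For $\K\in\{\R,\Hq\}$ and $B\in M_N(\K)$, the expression of the Casimir element in \cite[Lemma 1.1]{Levy} gives
\[\E[K_aBK_a]=-\tr(B)I+z_NB^*,\qquad \E[K_a\tr(K_aB)]=-z_N^2(B-B^*).\]
Together with $K_a^*=-K_a$ and $\tr B^*=\tr B$, these rules evaluate each Wick pairing, one pair at a time. They depend on $\K$ and $N$ only through $z_N$. So the left-hand side of \eqref{eq wick} is the same polynomial in $z_N$ for $\R$ and for $\Hq$.
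\end{proof}

Let $I_D$ be the symmetric matrix over $\mathbb F_2$, indexed by the chords of $D$, which has an off-diagonal $1$ for each pair of crossing chords, a diagonal $1$ for each twisted chord, and $0$ elsewhere. It is the matrix of the mod $2$ intersection form of the surface, whose radical has dimension $\mathsf f-1$. Hence (see \cite{Mohar})
\begin{equation}\label{rank}
\eg(D)=\operatorname{rank}I_D .
\end{equation}

\subsection{Schemes}
A \emph{scheme of order $k\geq1$} is a diagram $S$ on $\{1,\ldots,2k\}$ whose surface has a single boundary component. By \eqref{rank}, this means that $I_S$ is invertible.

Put $\nu_k^\R=\nu_k^\Hq=2^k-1$. Put $\nu^\C_k=1$ if $k$ is even, and $\nu_k^\C=0$ if $k$ is odd. A given pairing of $\{1,\ldots,2k\}$ underlies at most $\nu^\K_k$ admissible schemes. Indeed, one of the $2^k$ choices of the diagonal makes all row sums vanish, and an alternating matrix of odd size is singular.

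The $2k$ points of a scheme $S$ cut the circle into arcs. Arc $i$ runs from $i$ to $i+1$, and arc $2k$ from $2k$ to $1$. The boundary of the surface of $S$, oriented so as to follow arc $1$ forwards, traverses each arc once. Let $\sigma(1),\ldots,\sigma(2k)$ be the order in which it does so. Set $\eta_i=1$ or $-1$ according as arc $i$ is traversed forwards or backwards. If all chords are straight, all the $\eta_i$ equal $1$.

For each arc $i$, define $\chi_i\in\mathbb F_2^S$ by $\chi_i(\{p,q\})=1$ if $p\leq i<q$, and $0$ otherwise. Set $\xi_i=I_S^{-1}\chi_i$. For $\theta\in[0,1]^S$, define
\[\rho_\theta(i,j)=\mathrm{Leb}\big\{u\in[0,1]:\ \xi_i(b)=\xi_j(b)\text{ for all }b\in S\text{ with }\theta_b>u\big\}.\]
The matrix $\rho_\theta$ is an average of indicator matrices of equivalence relations. It is therefore positive semi-definite, with unit diagonal. Let $(x^i_a)_{1\leq i\leq 2k,\,a\in A}$ be a skew semicircular family with
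\[\tau(x^i_ax^j_b)=-\delta_{ab}\,\rho_\theta(i,j).\]
For each $i$, the family $x^i=(x^i_a)_{a\in A}$ has the distribution of $x$. Given non-commutative polynomials, or norm-convergent series, $Q_1,\ldots,Q_{2k}$ with real coefficients, put
\[\tau_{S,\theta}(Q_1,\ldots,Q_{2k})=\tau\big(\tilde Q_{\sigma(1)}\cdots\tilde Q_{\sigma(2k)}\big),\qquad
\tilde Q_i=\begin{cases}Q_i(x^i)&\text{if }\eta_i=1,\\ Q_i(x^i)^*&\text{if }\eta_i=-1.\end{cases}\]

\begin{proposition}\label{schemes}
The constant term of the polynomial \eqref{eq wick} is $\tau(x_{a_1}\cdots x_{a_n})$. For $k\geq1$, its coefficient of degree $k$ is
\[\sum_S\sgn(S)\sum_{s_1<\cdots<s_{2k}}\ \prod_{\{p,q\}\in S}\delta_{a_{s_p},a_{s_q}}\int_{[0,1]^S}\tau_{S,\theta}(Q_1,\ldots,Q_{2k})\,d\theta .\]
Here $S$ runs over the admissible schemes of order $k$, the $s_i$ run over $\{1,\ldots,n\}$, and $Q_i$ is the monomial formed by the letters strictly between the positions $s_i$ and $s_{i+1}$, read cyclically for $i=2k$.
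\end{proposition}

\begin{proof}
By \eqref{rank}, the diagrams of Euler genus $0$ are the non-crossing diagrams with straight chords. This gives the constant term.

Let $D$ have Euler genus $k\geq1$. Give its chords independent uniform marks in $[0,1]$. Examine the chords in increasing order of their marks, and keep a chord when its row in $I_D$ is not in the span of the rows already kept. The rows of the set $B$ of kept chords form a basis of the row space. As $I_D$ is symmetric, its principal submatrix $I_B$ is invertible. So $B$ is a scheme $S$ of order $k$, placed at some positions $s_1<\cdots<s_{2k}$.

Multiply the term of $D$ in \eqref{eq wick} by $1=\sum_B\Pb(B\text{ is the kept set})$ and exchange the sums. Fix $B$ and the marks $\theta$ of its chords. It remains to sum over the other chords, subject to two conditions.

The first condition is $\eg(D)=k$. The other ribbons are attached to the single boundary circle of the surface of $B$. Along this circle they form a diagram $D'$, which has $k$ fewer chords than $D$ and as many boundary components. So $\eg(D)=k$ if and only if $\eg(D')=0$, that is, if and only if $D'$ is non-crossing with straight chords. A chord with ends in the arcs $i$ and $j$ is straight in $D'$ exactly when it is straight in $D$ and $\eta_i=\eta_j$, or twisted in $D$ and $\eta_i\neq\eta_j$. Its type in $D$ is thus determined, and it contributes the sign $-\eta_i\eta_j$. If $\K=\C$, this type is straight, so $D$ is admissible.

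The second condition is that $B$ be the kept set. Assume that $\eg(D)=k$, so that the rows of $B$ form a basis. Let $e\notin B$ be a chord with ends in the arcs $i$ and $j$, and write its row as $\sum_{b\in B}\lambda_b\,\mathrm{row}_b$. The chord $e$ crosses $b$ if and only if $\chi_i(b)\neq\chi_j(b)$. Restricting to the columns of $B$ therefore gives $I_S\lambda=\chi_i+\chi_j$, that is, $\lambda=\xi_i+\xi_j$. Now $B$ is the kept set if and only if, for every such $e$, one has $\lambda_b=0$ whenever $\theta_b$ exceeds the mark of $e$. Given $\theta$, these events are independent and have probabilities $\rho_\theta(i,j)$.

The sum over the other chords is thus a sum over the pairings which are non-crossing along the boundary of $B$. A pair with letters $a,a'$ in the arcs $i,j$ has weight $-\eta_i\eta_j\delta_{aa'}\rho_\theta(i,j)$. Taking the adjoint of a monomial reverses it and changes the sign of each letter. So this sum is $\tau_{S,\theta}(Q_1,\ldots,Q_{2k})$.
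\end{proof}

\section{Estimates for ordered exponentials}\label{sec exp}

We now apply Proposition \ref{schemes} to products of exponentials. Every arc then carries a unitary element, and this is why no factor exponential in the size of the word appears.

\subsection{Expected traces}
Let $f:[0,R]\to\R^A$ be a step function. With non-commuting variables $(y_a)_{a\in A}$ and $Y(u)=\sum_af_a(u)y_a$, define the \emph{ordered exponential}
\[W(s,t)=\sum_{n\geq0}\int_{s<u_1<\cdots<u_n<t}Y(u_1)\cdots Y(u_n)\,du,\qquad W_f=W(0,R).\]
It is a finite product of exponentials. So $W_f(K)$ belongs to $G$, and $W_f(x)$ is unitary. Products and inverses of ordered exponentials are ordered exponentials. We set
\[\Amp(f)=\sum_{a\in A}\|f_a\|_{L^1}^2 .\]

\begin{proposition}\label{coeff}
There are entire functions $\Psi_f^\K(z)=\sum_kb_kz^k$ with real coefficients, with $\Psi^\Hq_f=\Psi^\R_f$, such that $\E[\tr W_f(K)]=\Psi^\K_f(z_N)$ for all $N\geq1$. One has $b_0=\tau(W_f(x))$ and, for $k\geq1$,
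\[|b_k|\leq\frac{\nu_k^\K}{k!}\Big(\frac{\Amp(f)}2\Big)^k .\]
\end{proposition}

\begin{proof}
Expand $W_f(K)$ and apply Lemma \ref{wick} to each term. This is legitimate: with $L=\sum_a\|f_a\|_{L^1}$, the series is dominated by the integrable variable $\exp(L\max_a\|K_a\|)$. In degree $2m$, the coefficients have total mass at most $L^{2m}/(2m)!$ and there are at most $2^m(2m-1)!!$ diagrams. So the resulting series converges absolutely for every complex value of $z_N$, and we may regroup its terms.

Proposition \ref{schemes} gives $b_0=\tau(W_f(x))$ and
\begin{equation}\label{bk}
b_k=\sum_S\sgn(S)\int_{0<s_1<\cdots<s_{2k}<R}\ \prod_{\{p,q\}\in S}\Big(\sum_af_a(s_p)f_a(s_q)\Big)\int_{[0,1]^S}\tau_{S,\theta}(W_1,\ldots,W_{2k})\,d\theta\,ds,
\end{equation}
where $W_i=W(s_i,s_{i+1})$ for $i<2k$ and $W_{2k}=W(s_{2k},R)W(0,s_1)$. The last integrand is the trace of a unitary element, so its modulus is at most $1$. Finally, for non-negative functions $(\varphi_a)_{a\in A}$,
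\begin{equation}\label{mass}
\sum_{\pi}\int_{s_1<\cdots<s_{2k}}\ \prod_{\{p,q\}\in\pi}\Big(\sum_a\varphi_a(s_p)\varphi_a(s_q)\Big)ds=\frac1{k!}\Big(\frac12\sum_a\|\varphi_a\|^2_{L^1}\Big)^k,
\end{equation}
where $\pi$ runs over all pairings of $\{1,\ldots,2k\}$. Indeed, both sides integrate over the unordered sets of $k$ unordered pairs of times. Take $\varphi_a=|f_a|$, and recall that each pairing underlies at most $\nu^\K_k$ admissible schemes.
\end{proof}

\subsection{Moments of linear combinations}
For an integer $p\geq1$, we write $\|y\|_{2p}=\tau((y^*y)^p)^{1/2p}$.

\begin{proposition}\label{moments}
Let $f^1,\ldots,f^r:[0,1]\to\R^A$ be step functions, and let $P=\sum_jc_jW_{f^j}$ with $c_j\in\C$. Let $M>0$ and $\gamma_1,\ldots,\gamma_r\geq1$ be such that $\|P(x)\|_{2p}\leq M$ and $|c_j|\leq M\gamma_j$ for all $j$. Then
\[\E\big[\tr\big((P(K)^*P(K))^p\big)\big]\leq M^{2p}\exp\Big(\frac{4p^2}{N}\sum_a\Big(\sum_j\gamma_j\|f^j_a\|_{L^1}\Big)^2\Big).\]
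\end{proposition}

\begin{proof}
Expand $(P^*P)^p$ as a sum over $(j_1,\ldots,j_{2p})$. Each term is a multiple of an ordered exponential on $[0,2p]$. On the interval $[m-1,m]$, its step function is a translate of $f^{j_m}$ if $m$ is even, and of $-f^{j_m}(1-\cdot)$ if $m$ is odd. Apply \eqref{bk} to each term, expand the sums over letters, and fix $S$, $\theta$, the times $s_i$ and their letters. Say that an interval $[m-1,m]$ is \emph{cut} if it contains one of the $s_i$.

If $[m-1,m]$ is not cut, it lies within a single arc $i$, and we perform the sum over $j_m$ inside the trace. This produces one of
\[P(x^i),\qquad P(x^i)^*,\qquad \bar P(x^i),\qquad \bar P(x^i)^*,\qquad\text{where }\bar P=\sum_j\bar c_jW_{f^j}.\]
Traces of ordered exponentials in $x$ are real, so $\|\bar P(x)\|_{2p}=\|P(x)\|_{2p}$. All four elements therefore have $L^{2p}$ norm at most $M$. The cut intervals contribute unitary factors. By H\"older's inequality, the trace is at most $M^v$ in modulus, where $v\leq2p$ is the number of uncut intervals.

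Suppose now that an interval contains $w\geq1$ of the times $s_i$. Let $u_1,\ldots,u_w\in[0,1]$ be the corresponding arguments of $f^j$, and $a_1,\ldots,a_w$ their letters. Since $|c_j|\leq M\gamma_j^w$,
\[\sum_j|c_j|\prod_{i=1}^w|f^j_{a_i}(u_i)|\leq M\prod_{i=1}^w\Big(\sum_j\gamma_j|f^j_{a_i}(u_i)|\Big).\]

Each of the $2p$ intervals has thus produced one factor $M$. What remains is bounded by \eqref{mass}, applied to functions $\varphi_a$ on $[0,2p]$ with $\|\varphi_a\|_{L^1}=2p\sum_j\gamma_j\|f^j_a\|_{L^1}$. Denote by $\Sigma$ the sum over $a$ in the statement. The coefficient of $z_N^k$ is then at most $M^{2p}2^k(2p^2\Sigma)^k/k!$ in modulus, and this also holds for $k=0$. Summing over $k$ with $|z_N|\leq\frac1N$ proves the claim.
\end{proof}

\subsection{Concentration}
The next estimate is a standard application of Gaussian concentration.

\begin{proposition}\label{conc}
Let $v=\frac{2}{\beta N^2}\Amp(f)$ and $Z=\tr W_f(K)$. Then $\Var(Z)\leq v$, and $\Pb(|Z-\E[Z]|>\eps)\leq4e^{-\eps^2/4v}$ for all $\eps>0$.
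\end{proposition}

\begin{proof}
The derivative of $Z$ with respect to $K_a$ in the direction $X\in\g$ is $\int f_a(s)\tr(XB_s)\,ds$, where $B_s=W(s,R)W(0,s)$, evaluated at $K$, is unitary. An orthonormal basis $(X_i)$ of $\g$ is orthogonal for the Hermitian product $\tr(X^*Y)$, with $\tr(X_i^*X_i)=\frac2{\beta N^2}$. By Bessel's inequality, $\sum_i|\tr(X_iB_s)|^2\leq\frac2{\beta N^2}$. Minkowski's inequality then gives $|\nabla Z|^2\leq v$. Apply the Gaussian Poincar\'e and concentration inequalities to the real and imaginary parts of $Z$.
\end{proof}

\part{The master field}

\section{From loops to ordered exponentials}\label{sec loops}

All loops are rectifiable and based at the origin. We recall what we need about the Yang-Mills field, and approximate holonomies by ordered exponentials whose size is controlled by the lengths of the loops.

\subsection{The Yang-Mills field}
We use the following facts from \cite{Levy}, whose numbering is that of the arXiv version.

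\smallskip
$\mathrm{Y}_1$. One has $H_{l^{-1}}=H_l^{-1}$ and $H_{l_1l_2}=H_{l_2}H_{l_1}$, and likewise for $h$. For each $\K$, $\E[\tr H_l]$ tends to $\Phi(l)=\tau(h_l)$ as $N$ tends to infinity (Theorem 5.22).

$\mathrm{Y}_2$. If $(l^n)$ are polygons inscribed in $l$, based at the origin, with mesh tending to $0$, then $H_{l^n}$ tends to $H_l$ in probability (Theorem 4.1 and the proof of Lemma 5.13).

$\mathrm{Y}_3$. Let $\mathbb G$ be a finite connected graph in the plane with a vertex at the origin. Each spanning tree $\widehat T$ of the dual graph determines loops $\lambda_F$, indexed by the bounded faces. The $H_{\lambda_F}$ are independent, and $H_{\lambda_F}$ has the law of the Brownian motion on $G$ at time $|F|$, the area of $F$. For a loop $l$ traced in $\mathbb G$, the holonomy $H_l$ is a word in the $H_{\lambda_F}^{\pm1}$, which does not depend on $G$. In this word, the letter $F$ occurs $n_F(l)$ times, where $n_F(l)$ is the number of passages of $l$, in either direction, along the edges crossed by the path of $\widehat T$ from $F$ to the unbounded face (Propositions 4.2 and 4.4, and the proof of Proposition 5.11).

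\subsection{A weighted Amperean area}
For one loop which uses each edge once, the next lemma is \cite[Proposition 5.10]{Levy}. We need it for several loops at a time, with weights.

\begin{lemma}\label{iso}
Let $l_1,\ldots,l_r$ be polygonal loops, and let $\mathbb G$ be the graph which they trace. Let $\gamma_1,\ldots,\gamma_r>0$ and $\Lambda=\sum_j\gamma_j\ell(l_j)$. One can choose $\widehat T$ so that
\[\sum_F|F|\Big(\sum_j\gamma_jn_F(l_j)\Big)^2\leq\frac{\Lambda^2}{4\pi}.\]
\end{lemma}

\begin{proof}
Give each unoriented edge $e$, and its dual, the weight $\omega(e)=\sum_j\gamma_jm_j(e)$, where $m_j(e)$ is the number of passages of $l_j$ along $e$. Then $\sum_e\omega(e)\ell(e)=\Lambda$. Let $\delta(F)$ be the weighted distance in the dual graph from $F$ to the unbounded face. Take for $\widehat T$ a tree of shortest paths to that face, so that $\sum_j\gamma_jn_F(l_j)=\delta(F)$.

View $\delta$ as a compactly supported function on the plane. Its jump across an edge $e$ is at most $\omega(e)$. So $e$ separates $\Omega_s=\{\delta>s\}$ from its complement for a set of values of $s$ of measure at most $\omega(e)$. By Minkowski's inequality and the isoperimetric inequality,
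\[\|\delta\|_{L^2}\leq\int_0^\infty|\Omega_s|^{1/2}\,ds\leq\frac1{\sqrt{4\pi}}\int_0^\infty\mathrm{Per}(\Omega_s)\,ds\leq\frac{\Lambda}{\sqrt{4\pi}}.\qedhere\]
\end{proof}

\subsection{Approximation}

\begin{lemma}\label{approx}
Let $l_1,\ldots,l_r$ be loops, let $\gamma_1,\ldots,\gamma_r>0$ and $\Lambda=\sum_j\gamma_j\ell(l_j)$. There are finite alphabets $A_n$ and step functions $f^{1,n},\ldots,f^{r,n}:[0,1]\to\R^{A_n}$ such that
\begin{equation}\label{size}
\sum_{a\in A_n}\Big(\sum_j\gamma_j\|f_a^{j,n}\|_{L^1}\Big)^2\leq\frac{\Lambda^2}{4\pi}\quad\text{for all }n,
\end{equation}
and such that, for every $\K$ and $N$, the tuple $(W_{f^{j,n}}(K))_j$ converges in law to $(H_{l_j})_j$ as $n$ tends to infinity.
\end{lemma}

\begin{proof}
Suppose first that the loops are polygonal, and choose $\widehat T$ by Lemma \ref{iso}. Let $A_n$ be the set of pairs $(F,i)$, with $F$ a bounded face and $1\leq i\leq n$. In the words given by $\mathrm Y_3$, replace $H_{\lambda_F}$ by $\prod_{i=1}^n\exp(\sqrt{|F|/n}\,K_{(F,i)})$.

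In each finite-dimensional representation of $G$, the mean of $\exp(\sqrt s\,K_a)$ is $1+\frac s2\Delta+O(s^2)$, where $\Delta$ is the Laplacian. So this product converges in law to $H_{\lambda_F}$. The words have become ordered exponentials, which we parametrise by $[0,1]$, with $\|f^{j,n}_{(F,i)}\|_{L^1}=\sqrt{|F|/n}\;n_F(l_j)$. Thus \eqref{size} is the conclusion of Lemma \ref{iso}.

In general, approximate the $l_j$ by inscribed polygons, which are no longer than they are, and use $\mathrm Y_2$. There are countably many pairs $(\K,N)$, so a diagonal argument concludes the proof.
\end{proof}

\begin{lemma}\label{vitali}
Let $(f^n)$ be step functions with $\sup_n\Amp(f^n)<\infty$, such that $W_{f^n}(K)$ converges in law to $H_l$ for every $\K$ and $N$. Then $\Psi^\K_{f^n}$ converges locally uniformly to an entire function $\Psi^\K_l$, and $\Psi^\K_l(z_N)=\E[\tr H_l]$ for all $N$. Moreover $\tau(W_{f^n}(x))$ tends to $\Psi_l^\K(0)=\Phi(l)$.
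\end{lemma}

\begin{proof}
By Proposition \ref{coeff}, the functions $\Psi^\K_{f^n}$ are locally bounded, uniformly in $n$. They converge at the points $z_N$, which accumulate at $0$. So Vitali's theorem applies. Finally, $\Psi^\K_l(0)=\lim_N\Psi^\K_l(z_N)=\Phi(l)$ by $\mathrm Y_1$.
\end{proof}

\section{Convergence towards the master field}\label{sec main}

We now transfer the three estimates of Section \ref{sec exp} to the Yang-Mills field.

\subsection{First main result: the topological expansion}

\begin{theorem}\label{wilson}
Let $l$ be a rectifiable loop of length $\ell>0$, and set $\alpha=\ell^2/8\pi$.

1. There are entire functions $\Psi^\K_l(z)=\Phi(l)+\sum_{k\geq1}a^\K_kz^k$ with real coefficients, with $\Psi^\Hq_l=\Psi_l^\R$, such that $\E[\tr H_l]=\Psi^\K_l(z_N)$ for all $N\geq1$. The function $\Psi^\C_l$ is even, and for all $k\geq1$,
\[|a_k^\C|\leq\frac{\alpha^k}{k!},\qquad|a^\R_k|\leq(2^k-1)\frac{\alpha^k}{k!}.\]

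2. For all $N\geq1$, the difference $|\E[\tr H_l]-\Phi(l)|$ is at most $\dfrac{\ell^4}{64\pi^2N^2}$ if $\K=\C$, and at most $\dfrac{\ell^2}{2\pi N}$ if $\K\in\{\R,\Hq\}$.

3. For all $\K$, all $N\geq1$ and all $\eps>0$,
\[\Var(\tr H_l)\leq\frac{\ell^2}{2\pi\beta N^2},\qquad\Pb\big(|\tr H_l-\E[\tr H_l]|>\eps\big)\leq4\exp\Big(-\frac{\pi\beta N^2\eps^2}{2\ell^2}\Big).\]
\end{theorem}

\begin{proof}
Lemma \ref{approx}, with $r=1$ and $\gamma_1=1$, provides step functions with $\Amp(f^n)\leq2\alpha$. The first assertion follows from Proposition \ref{coeff} and Lemma \ref{vitali}. The third follows from Proposition \ref{conc} by letting $n$ tend to infinity.

For the second assertion, put $u=\alpha/N$ and note that the difference never exceeds $2$. If $\K=\C$, it is at most $\cosh u-1$, which is at most $u^2$ when $u^2\leq2$. Otherwise it is at most $e^{2u}-e^u$, which is at most $4u$ when $4u\leq2$. So the bounds $u^2$ and $4u$ hold for all $u$.
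\end{proof}

Circles show in what sense these estimates are optimal. Let $l$ be a circle enclosing an area $t$, so that $\alpha=t/2$. Then $\Psi^\R_l(z)=e^{-t/2}e^{tz/2}$, and for $\K=\C$ one has $\Var(\tr H_l)=(1-e^{-t})/N^2$. Letting $t$ tend to $0$ shows that the constants in the bound on $a_1^\R$ and in the unitary variance bound are the best possible.

Now let $l$ run $n$ times around this circle, so that $\alpha=n^2t/2$. The expansion of $\Tr(U^n)$ in hook characters \cite{Biane} gives
\[\Psi^\C_l(z)=e^{-nt/2}\sum_{j=0}^{n-1}R_j(z)\,e^{-tzn(n-1-2j)/2},\]
where the $R_j$ are non-zero Laurent polynomials. This function has exponential type $(1-\frac1n)\alpha$. So in the bound on $a^\C_k$, the constant $8\pi$ cannot be increased. For $n=2$, one has $\Psi^\C_l(z)=e^{-t}(\cosh tz-z^{-1}\sinh tz)$. Then $a_2^\C\sim t^2/2$ as $t$ tends to $0$, and the order $\ell^4/N^2$ is attained.

\subsection{Second main result: strong convergence}
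For $y\in\mathcal A$, we write $\|y\|=\lim_p\|y\|_{2p}$. This is the operator norm in the representation associated with $\tau$.

\begin{theorem}\label{strong}
Choose $\K\in\{\R,\C,\Hq\}$. Let $l_1,\ldots,l_r$ be rectifiable loops, not all constant, and let $c_1,\ldots,c_r\in\C$. Set $P_N=\sum_jc_jH_{l_j}$ and $P_\infty=\sum_jc_jh_{l_j}$.

1. Let $M>0$ satisfy $M\geq\|P_\infty\|$, and set $\Lambda=\sum_j\max(1,|c_j|/M)\,\ell(l_j)$. For all integers $N,p\geq1$ and all $\eps>0$,
\begin{align}
\E\big[\tr\big((P_N^*P_N)^p\big)\big]&\leq M^{2p}\exp\Big(\frac{p^2\Lambda^2}{\pi N}\Big),\label{mom}\\
\Pb\big(\|P_N\|\geq e^\eps M\big)&\leq2N\exp\Big(\eps-\frac{\pi N\eps^2}{\Lambda^2}\Big).\label{tail}
\end{align}

2. However the fields of different sizes are coupled, almost surely,
\[\tr P_N\longrightarrow\tau(P_\infty)\qquad\text{and}\qquad\|P_N\|\longrightarrow\|P_\infty\|.\]
\end{theorem}

\begin{proof}
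1. Apply Lemma \ref{approx} with $\gamma_j=\max(1,|c_j|/M)$, and put $P^n=\sum_jc_jW_{f^{j,n}}$. Each term in the expansion of $((P^n)^*P^n)^p$ is a multiple of an ordered exponential. By \eqref{size}, the quantity $\Amp$ of this exponential is bounded in $n$. By $\mathrm Y_1$, its value at $K$ converges in law to the holonomy of a concatenation of the loops $l_j^{\pm1}$. Lemma \ref{vitali} then shows that $\|P^n(x)\|_{2p}$ tends to $\|P_\infty\|_{2p}$, which is at most $M$.

For any $M'>M$, Proposition \ref{moments} therefore applies to $P^n$ with the constant $M'$ when $n$ is large. Use \eqref{size}, let $n$ tend to infinity, and let $M'$ decrease to $M$. This gives \eqref{mom}.

Since $\|P_N\|^{2p}\leq2N\tr((P_N^*P_N)^p)$, the probability in \eqref{tail} is at most
\[2N\exp\Big(-2p\eps+\frac{p^2\Lambda^2}{\pi N}\Big)\]
for every integer $p\geq0$. Take for $p$ the integer part of $\pi N\eps/\Lambda^2$. The exponent is then at most $-p\eps$, and \eqref{tail} follows.

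2. By Theorem \ref{wilson} and the Borel-Cantelli lemma, $\tr H_l$ tends to $\Phi(l)$ almost surely for each loop $l$. This gives the convergence of $\tr P_N$, and also that of $\tr((P_N^*P_N)^p)$ for each $p$. Hence $\liminf\|P_N\|\geq\|P_\infty\|_{2p}$ for all $p$, so that $\liminf\|P_N\|\geq\|P_\infty\|$. On the other hand, the bound \eqref{tail} is summable in $N$. So $\limsup\|P_N\|\leq e^\eps M$ almost surely, for every $M>\|P_\infty\|$ and $\eps>0$.
\end{proof}

In particular, for every rectifiable loop $l$, the spectrum of $H_l$ converges almost surely to that of $h_l$ in the Hausdorff distance. Indeed, for a unitary $U$ and $|\zeta|=1$, one has $\|U+\zeta\|^2=4-\mathrm{dist}(\zeta,\mathrm{spec}\,U)^2$. So the distance functions to the spectra converge on a countable dense subset of the circle. Being $1$-Lipschitz, they converge uniformly.

\section{Long loops}\label{sec long}

In this last section, we show that no estimate can be uniform on loops whose length is a large multiple of $N$.

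\subsection{Third main result: failure at length of order $N$}

\begin{theorem}\label{long}
There is a universal constant $C$ such that, for every $\K$ and every $N\geq1$, some polygonal loop $l$ of length at most $CN$ satisfies $|\E[\tr H_l]-\Phi(l)|>\frac14$.
\end{theorem}

We use holonomies of the form $(UV)^kU^{-k}$ with $V$ close to the identity, known in physics as Loschmidt echoes \cite{Peres}. The master field predicts that their trace stays close to $1$. For finite $N$, multiplication by $V$ moves the individual eigenvalues of $U$, and a large power detects this.

\subsection{Spectral averaging}
The next lemma combines the classical spectral averaging identity with a gradient estimate for the heat semigroup. Functions of the angle are applied to unitary matrices by functional calculus, and $(V_s)_{s\geq0}$ is a Brownian motion on $G$.

\begin{lemma}\label{averaging}
Let $X\in\g$ be of the form $\ii\Pi$ or $\ii(\Pi-\Pi')$, where $\Pi,\Pi'$ are orthogonal projections of $\C^d$ onto perpendicular lines. Let $\varphi$ be a real trigonometric polynomial of mean zero. Then for all $U\in G$ and $t>0$,
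\[\big|\E[\Tr(X\varphi(UV_t))]\big|\leq2\sqrt{\frac{2N}t}\int_0^{2\pi}|\varphi| .\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be a periodic primitive of $\varphi$, and set $F(W)=\Tr\Gamma(W)$ for $W\in\U(d)$. Write $\mathcal L_XF(W)=\frac d{ds}\big|_{s=0}F(We^{sX})$. Then $\mathcal L_XF(W)=-\ii\Tr(X\varphi(W))$.

For every continuous function $\psi$ on the circle and every $W\in\U(d)$,
\[\int_0^{2\pi}\Tr\big(\Pi\,\psi(We^{\ii s\Pi})\big)\,ds=\int_0^{2\pi}\psi .\]
Indeed, this is clear for $\psi=1$. For $\psi(\vartheta)=e^{\ii k\vartheta}$ with $k\neq0$, the integrand on the left is the derivative of the periodic function $\frac1{\ii k}\Tr((We^{\ii s\Pi})^k)$. Taking $\psi=|\varphi|$ shows that $|F(We^{\ii s\Pi})-F(W)|\leq\int|\varphi|$ for all $s$. Applying this once or twice gives $|F(We^{sX})-F(W)|\leq2\int|\varphi|$.

Define $\tilde F(W)=F(W)-\frac1{2\pi}\int_0^{2\pi}F(We^{sX})\,ds$ on $G$. Since $e^{2\pi X}=I$, we have $\mathcal L_X\tilde F=\mathcal L_XF$. Moreover $|\tilde F|\leq2\int|\varphi|$.

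The heat semigroup $(\mathcal P_s)$ commutes with $\mathcal L_X$, so $\E[\mathcal L_X\mathcal P_{t-s}\tilde F(UV_s)]=\E[\mathcal L_XF(UV_t)]$ for all $s\in[0,t]$. By Jensen's inequality and It\^o's formula,
\[t\,\big(\E[\mathcal L_XF(UV_t)]\big)^2\leq\langle X,X\rangle\int_0^t\E\big[|\nabla\mathcal P_{t-s}\tilde F|^2(UV_s)\big]\,ds=\langle X,X\rangle\Var\big(\tilde F(UV_t)\big).\]
Finally, $\langle X,X\rangle\leq2N$ in all three cases.
\end{proof}

\subsection{Proof of Theorem \ref{long}}
Put $n=10^6N$ and $t=\frac1{8n}$. Let $\lambda$ and $\lambda'$ be the boundaries of two squares, of areas $25$ and $t$, which meet only at a common corner at the origin. By $\mathrm Y_3$, the matrices $U=H_\lambda$ and $V=H_{\lambda'}$ are independent, with the laws of the Brownian motion at times $25$ and $t$. For $k\in\mathbb Z$, consider the loops $l_k^\pm=\lambda^{\pm k}(\lambda'\lambda)^k$. They have length at most $44|k|$ and holonomy $(UV)^kU^{\pm k}$. Set $w_k^\pm=\E[\tr H_{l_k^\pm}]$. These numbers are real by Theorem \ref{wilson}, so $w^\pm_{-k}=w^\pm_k$.

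\smallskip
\emph{The master field.} Biane's formula \cite{Biane} for the moments of the free unitary Brownian motion is
\[\mu_r(s)=e^{-rs/2}\sum_{j=0}^{r-1}\frac{(-s)^j}{j!}r^{j-1}\binom r{j+1}.\]
For $s\geq25$, it gives
\[|\mu_r(s)|\leq e^{-rs/2}\sum_{j\geq0}\frac{(sr^2)^j}{j!^2}\leq e^{-rs/2+2r\sqrt s}\leq e^{-5r/2}.\]
We may compute $\Phi$ with unitary groups, whose size tends to infinity while $t$ and $k\geq1$ stay fixed. On these groups,
\[\tfrac12\Delta(W^k)=-\frac k2W^k-\sum_{r=1}^{k-1}(k-r)\tr(W^r)W^{k-r}.\]
Apply this along $s\mapsto UV_s$, multiply by $U^{\pm k}$ and take expected traces. In the limit, $\tr((UV_s)^r)$ tends to $\mu_r(25+s)$ in probability. So the values of $\Phi$ at $l_k^\pm$ and at $\lambda^{\pm k}\lambda^k$ differ by at most $kt\,(\frac12+\sum_{r\geq1}e^{-5r/2})\leq kt$. Thus, for $0<k<n$,
\begin{equation}\label{free}
\Phi(l_k^-)\geq\tfrac78,\qquad\Phi(l_k^+)\leq\tfrac18+e^{-5}.
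\end{equation}

\emph{Finite $N$.} Condition on $U$ and diagonalise it in a maximal torus of $G$. This gives $U=\sum_{j=1}^de^{\ii\vartheta_j}\Pi_j$, with $\Pi_j$ of rank one. If $\K=\C$, put $X_j=\ii\Pi_j$. Otherwise, there is an involution $j\mapsto j'$ such that $\vartheta_{j'}=-\vartheta_j$ and such that $X_j=\ii(\Pi_j-\Pi_{j'})$ belongs to $\g$. This involution has a fixed point only for $\SO(N)$ with $N$ odd, and then $X_j=0$. Let
\[\varphi_j(\vartheta)=\sum_{0<|k|<n}\Big(1-\frac{|k|}n\Big)e^{\ii k(\vartheta-\vartheta_j)}.\]
This is a Fej\'er kernel minus $1$, so $\int|\varphi_j|\leq4\pi$. We have
\[\sum_je^{-\ii k\vartheta_j}\Pi_j=U^{-k}\qquad\text{and, if $\K\neq\C$,}\qquad\sum_je^{-\ii k\vartheta_j}\Pi_{j'}=U^k.\]
Apply Lemma \ref{averaging} to $X_j$ and $\varphi_j$, average over $j$, and integrate over $U$. We obtain
\begin{equation}\label{finite}
\Big|\sum_{0<|k|<n}\Big(1-\frac{|k|}n\Big)(w_k^--w_k^+)\Big|\leq8\pi\sqrt{\frac{2N}t}=32\pi\sqrt{Nn},
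\end{equation}
where $w_k^+$ is to be omitted if $\K=\C$.

\smallskip
\emph{Conclusion.} Suppose that $|w_k^\pm-\Phi(l_k^\pm)|\leq\frac14$ for all $0<k<n$ and both signs. By \eqref{free}, both $w_k^-$ and $w_k^--w_k^+$ are then at least $0.24$. So the left-hand side of \eqref{finite} is at least $0.24\,(n-1)$. For $n=10^6N$, this exceeds $32\pi\sqrt{Nn}$, a contradiction. The theorem holds with $C=44\cdot10^6$. \qed

\end{document}
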